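\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Robust Chaos with a Unique Attractor in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Chaos can serve to carry a signal, to mix a fluid or to spread the spectrum of a power converter. Such a device can fail in two ways. A drift of a parameter may carry it into a periodic window, or a disturbance may carry its state to another attractor. Banerjee, Yorke and Grebogi \cite{BYG} called chaos {\em robust} when neither is possible. They argued that this occurs in the planar normal form of a border collision, and expected the same of the nonlinear maps which that form approximates.

Much has since been proved. In the plane, with two saddle fixed points, a chaotic attractor exists \cite{GS21}, and it is transitive under further inequalities \cite{GS21,Dev}, as for the Lozi map \cite{Mis}. Transitivity is also known for planar maps near strongly expanding unimodal maps \cite{Kuch}. The closest earlier result is that of Ghosh and Simpson \cite{GhS}. In an explicit region of the $n$-dimensional normal form they obtain a trapping region and a positive Lyapunov exponent, and they show that both survive nonlinear terms. Their theorem does not say how many attractors there are, and a border collision can create any number \cite{Many}. In this Letter we prove uniqueness on a region that contains theirs. We also find exactly when robust chaos is inherited from the one-dimensional limit.

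With the bifurcation parameter scaled to one, the normal form \cite{NY92,Rev} is the map $G$ of ${\mathbb R}^n$, $n\ge2$, given by
\begin{equation}
x'=-c_1^s x+y_1+1,\qquad y_i'=-c_{i+1}^s x+y_{i+1}\quad(1\le i<n,\ y_n=0).
\end{equation}
Here $s=L$ for $x\le0$ and $s=R$ for $x\ge0$, and either symbol may be used on the border $\Sigma=\{x=0\}$. The Jacobian $A_s$ has characteristic polynomial $t^n+c_1^st^{n-1}+\dots+c_n^s$. Let $\lambda>0$ be an eigenvalue of $A_L$ and $-\nu<0$ an eigenvalue of $A_R$. Suppose that on each side the moduli of the other eigenvalues have sum at most $\rho$. For $\rho=0$ the dynamics is that of the skew tent map $T(x)=\min(1+\lambda x,1-\nu x)$.

We say that $G$ has {\em robust chaos} if the following holds for every sufficiently large open ball $U$ about the origin. Let $F$ be any continuous map which, on each closed half of $U$, is $C^2$ and sufficiently $C^1$-close to $G$. Then $F$ has a trapping region in $U$, and every orbit that stays in $U$ has a positive Lyapunov exponent. Moreover, {\em Lebesgue almost every such orbit has the same $\omega$-limit set} $\Lambda$, an infinite compact set on which $F$ is transitive. This excludes attracting cycles and coexisting attractors. It does not assert that $\Lambda$ attracts every nearby point. If a piecewise smooth family $f(z;\mu)$ has normal form $G$, then in suitable coordinates $F(z)=f(\mu z;\mu)/\mu$ is such a map for all small $\mu>0$.

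We prove three statements.

\medskip\noindent
{\bf (A)} {\em If $\lambda,\nu>1$, $1/\lambda+1/\nu>1$ and
\begin{equation}\label{region}
\rho\le\min\left\{\frac12\Big(1-\frac1\lambda\Big),\ \frac12\Big(1-\frac1\nu\Big),\ \frac1{10}\Big(\frac1\lambda+\frac1\nu-1\Big)\right\},
\end{equation}
then $G$ has robust chaos.}

\medskip
The region of \cite{GhS} has $3/7$ in place of $1/2$, and $n-1$ times the largest stable modulus in place of $\rho$.

Next call a pair $(\lambda,\nu)$ {\em safe} if, for some $\rho_0>0$, every normal form of every dimension with $\rho\le\rho_0$ and slopes within $\rho_0$ of this pair has robust chaos. Put $r_m=1+\lambda^{-1}+\dots+\lambda^{-m}$.

\medskip\noindent
{\bf (B)} {\em A pair is safe if and only if, for some $m\ge1$,
\begin{equation}\label{chaos}
\nu>1,\qquad r_{m-1}\le\nu<r_m,\qquad \lambda^m\nu>1,
\end{equation}
and it does not satisfy}
\begin{equation}\label{arc}
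\nu=r_{m-1},\qquad 1<\lambda^m\nu\le1+\lambda/\nu .
\end{equation}

Condition (\ref{chaos}) describes the known chaotic region of $T$ \cite{ITN,NY95}. It includes values $\lambda<1$, for which a stable fixed point turns into chaos. Both $\lambda^mr_{m-1}$ and $\lambda^mr_{m-1}-\lambda/r_{m-1}$ increase with $\lambda$, so (\ref{arc}) is one arc in $\lambda<1$ for each $m\ge2$.

\medskip\noindent
{\bf (C)} {\em Arbitrarily near each point of these arcs there are open sets of planar normal forms, with real eigenvalues and arbitrarily small positive determinants, that have two disjoint trapping regions. All orbits in both have a positive Lyapunov exponent.}

\medskip
This disproves the assertion in \cite{BYG} that real eigenvalues of $A_L$ rule out multiple attractors. Coexistence near a period-three cycle was seen numerically, at determinant $0.3$, in \cite{Cont}.

\bigskip
We start with the example that gives (C). Take an interior point of an arc. The numbers
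\begin{equation}\label{slopes}
\lambda_1=\lambda^{m-1}\nu^2,\qquad \nu_1=\lambda^m\nu
\end{equation}
then exceed one, and $1/\lambda_1+1/\nu_1>1$. Let $A_L$ have eigenvalues $\lambda$ and a small $a>0$, and let $A_R$ have eigenvalues $-\nu$ and $0$. After $j$ steps in $L$ the point $(x,0)$ has first coordinate $x_j$, where $x_{-1}=0$, $x_0=x$ and
\[
x_{j+1}=1+(\lambda+a)x_j-\lambda ax_{j-1}.
\]
One step in $R$ returns it to the axis at $\Phi_j(x)=1-\nu x_j-\lambda ax_{j-1}$. Let $\zeta_j$ be the zero of $x_j$. As $a\to0$ we have $\zeta_j\to1-r_j$ and $\Phi_j'\to-\lambda^j\nu$. So for $j\le m$ the return map is $\Phi_j$ on $[\zeta_j,\zeta_{j-1}]$, where $\zeta_{-1}=\infty$. This branch decreases from $t_j=\Phi_j(\zeta_j)$, and for $j\ge1$ it ends at $1-\nu t_{j-1}$.

The peaks $t_j$ are strictly increasing. Indeed $w_j=x_j-ax_{j-1}$ obeys $w_{j+1}=1+\lambda w_j$, and $x_j=\sum_{i\le j}a^iw_{j-i}$. At $\zeta_j$, therefore, $w_j$ is the mean of the increasing numbers $\sum_{l<i}\lambda^l$, $0\le i\le j$, with weights $(a/\lambda)^i$, and $t_j=1+\lambda w_j$.

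Neither $t_j$ nor $\zeta_j$ depends on $\nu$. Adjust $\nu$ so that $1-\nu t_{m-1}=\zeta_{m-1}-\alpha$. Then $\nu\to r_{m-1}$ as $a,\alpha\to0$. Fix $t''\in(t_{m-2},t_{m-1})$. For $\alpha=0$,
\[
\Phi_{m-1}(1-\nu t'')=t_{m-1}-\nu|\Phi_{m-1}'|(t_{m-1}-t'')<t''.
\]
Choose $t'<t''$ above both this value and $t_{m-2}$. Every branch then maps its part of $I_1=[1-\nu t'',t']$ into the interior of $I_1$, and this remains true for small $\alpha>0$.

To the right of $\zeta_{m-1}$ apply $\Phi_0\circ\Phi_{m-1}$, and to its left apply $\Phi_m$. Together they form a V-shaped map with minimum $\zeta_{m-1}-\alpha$ at $\zeta_{m-1}$ and slopes near $\lambda_1$ and $-\nu_1$. Since $(\lambda_1-1)(\nu_1-1)<1$, it sends an interval $I_2\ni\zeta_{m-1}$ of length $O(\alpha)$ into its interior. For small $\alpha$ this interval misses $I_1$.

The forward orbits of $I_1$ and $I_2$ are disjoint compact sets, because an orbit from $I_1$ never returns to $I_2$. Each absorbs a neighborhood of itself in bounded time. They therefore have disjoint trapping neighborhoods, which persist when the parameters are perturbed and $\det A_R$ is made positive. The positivity of the exponents follows from the expansion estimate in the proof of (B).

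\bigskip
We now develop a general criterion for robust chaos, and afterwards verify it for (B) and (A). The guiding idea is that of Li and Yorke \cite{LY} in one dimension: every attractor must pass through the fold. We combine it with the growth of unstable curves, in the manner of \cite{Mis,Chernov}. Below, $C$ and $\kappa<1$ denote positive constants that may change from line to line.

The first requirement is a cone condition. There should be a norm on the $y$ space and constants $0<\theta<\min(1,\gamma)$ such that each matrix near $A_s$ sends $(\xi,\eta)\ne0$ to $(\xi',\eta')$ with
\begin{equation}\label{cone}
\begin{aligned}
\|\eta\|\le|\xi|\ &\Longrightarrow\ \|\eta'\|\le\theta|\xi'|\ \text{ and }\ \pm\xi'/\xi\ge\gamma,\\
|\xi'|\le\|\eta'\|\ &\Longrightarrow\ \|\eta'\|\le\theta\|\eta\|.
\end{aligned}
\end{equation}
The sign is $+$ for $L$ and $-$ for $R$. By averaging the derivative along a chord, (\ref{cone}) also applies to the difference of two orbits of $F$ with the same itinerary.

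If $k$ steps send $(\xi,\eta)$ to $(0,\eta_k)\ne0$, then no earlier image lay in the cone $\|\eta\|\le|\xi|$. Hence
\begin{equation}\label{vert}
\|\eta_k\|\le\theta^k\|\eta\|.
\end{equation}
Applying this to a linear combination of two cone vectors, we see that their slopes after $k$ steps differ by at most $2(\theta/\gamma)^k$. So every two-sided sequence of symbols determines, up to scale, one tangent orbit of the matrices $A_s$ that lies in the cone. We call its first component $\xi_k$ the {\em unstable solution}.

The second requirement is a nonempty compact invariant set $K$ of full (two-sided) orbits of $G$ with the following properties.
\begin{itemize}
\item[(K1)] Every backward orbit that stays close enough to $K$ extends to an orbit of $K$.
\item[(K2)] Every other bounded full orbit tends, in backward time, to one of finitely many saddle cycles that miss $\Sigma$.
\item[(K3)] Cone vectors grow at a uniform exponential rate along the itineraries of $K$.
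\end{itemize}
By (K1) and compactness, a long orbit segment near $K$ ends very near $K$. Thus $K$ is asymptotically stable and has arbitrarily small compact trapping neighborhoods $N$. We first choose $N$ small and then $F$ close to $G$, so that $N$ traps $F$ as well.

By (K2) and Poincar\'e recurrence, every invariant measure on the full orbits of $G$ in $\overline U$, taken with their itineraries, is carried by $K$ and the cycles. The continuous function $\log|\xi_1/\xi_0|$ thus has a positive mean for every such measure, and so its long time averages are uniformly positive. By compactness, a word of given length in the middle of a long orbit of $F$ in $U$ also occurs for a full orbit of $G$. Therefore cone vectors obey
\begin{equation}\label{expand}
|\xi_k|\ge C^{-1}\kappa^{-k}|\xi_0|
\end{equation}
along all itineraries of $F$ in $U$. This gives the positive Lyapunov exponent.

The full orbits of $G$ in $\overline U$ that avoid the interior of $N$ carry invariant measures only on the cycles. By the variational principle they have $e^{o(k)}$ words of length $k$. For $F$ close to $G$, the corresponding number grows at an exponential rate as small as we please. By (\ref{expand}), each word accounts for a length at most $C\kappa^k$ of a line parallel to the $x$ axis. Hence almost every orbit that stays in $U$ enters the interior of $N$.

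The third requirement concerns {\em curves}. By a curve we mean the graph of a $1$-Lipschitz function $y(x)$ over an interval, and its length is that of the interval. If we cut at $\Sigma$ before each step, the $k$th image of a curve consists of finitely many curves, called its {\em pieces}. Let $J$ denote the least factor by which the $k$ steps leading to a piece stretch length. We need two families of curves in $N$. The {\em large} curves have length at least some $\ell>0$, and the members of $\cL$ all extend over a fixed interval $I$. They should have these properties.
\begin{itemize}
\item[(G1)] For every curve in $N$, the sum of $1/J$ over the pieces at time $k$ with no large ancestor is at most $C\kappa^k$.
\item[(G2)] Every large curve has a subcurve that is mapped, uncut, onto a member of $\cL$ in bounded time.
\item[(G3)] There is a nonempty word $W$ such that each member of $\cL$ has a subcurve mapped with itinerary $W$ onto a member of $\cL$.
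\end{itemize}

We show that the three requirements imply robust chaos. Apply (G3) $j$ times to any member of $\cL$, and let $\Gamma_j$ be the part of the result over $I$. By (\ref{vert}), these curves converge uniformly to a $\theta$-Lipschitz curve $\Gamma_\infty$ that does not depend on the starting member. Put
\[
\Lambda=\overline{\textstyle\bigcup_{k\ge0}F^k(\Gamma_\infty)}.
\]
By (G1), almost every point of a curve in $N$ lies in large pieces infinitely often. By (G2), the images of every such curve then accumulate on all of $\Gamma_\infty$, and hence on all of $\Lambda$. Applied to subcurves of $F^k(\Gamma_\infty)$, this shows that $F(\Lambda)=\Lambda$ and that $F$ is transitive on $\Lambda$.

Take a segment parallel to the $x$ axis that is mapped into $N$ without leaving $U$. Two of its points that share a piece at time $k$ are within $C\kappa^{k-i}$ at time $i$, by (\ref{expand}). Comparing the preceding $l\le i$ steps, we find that their tangent slopes at time $i$ differ by at most $2(\theta/\gamma)^l+C^l\kappa^{k-i}$. The first term is absent if $l=i$. Take $l=\min(i,\lfloor c(k-i)\rfloor)$ with $c$ small. The difference is then exponentially small in $k-i$, so the stretching has uniformly bounded distortion on all pieces.

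It follows that $\sum1/J\le C$ over the large pieces at any one time. Grouping the other pieces by their last large ancestor and using (G1), we get
\begin{equation}\label{Z}
\textstyle\sum1/J\le C\quad\text{over all pieces at any one time.}
\end{equation}
The same holds if we start from a subcurve of any piece.

Each large piece leads in bounded time to a curve $\Gamma_j$ within a prescribed distance $\alpha$ of $\Gamma_\infty$. Let $M$ be a large constant. Consider a point $z\in\Gamma_j$ that lies at least $M\alpha$ from the ends of $I$ and whose orbit satisfies $|x_k|>M\alpha\theta^k$ for all $k\ge0$. By (\ref{Z}) the excluded points have total length at most $CM\alpha$, which we make less than $|I|/2$.

We claim that the piece of $F^k(\Gamma_\infty)$ with the itinerary of $z$ extends over $|x-x_k|\le M\alpha\theta^k$. Suppose this is so at time $k$. The point of that piece over $x_k$ comes from a point $z+(\xi,\eta)$ of $\Gamma_\infty$ with $|\xi|\le\|\eta\|\le\alpha+\theta|\xi|$. By (\ref{vert}) it is within $\alpha\theta^k/(1-\theta)$ of $F^k(z)$. The part of the piece in question does not meet $\Sigma$, so its image extends over $|x-x_{k+1}|\le(\gamma M-C)\alpha\theta^k$. This proves the claim when $(\gamma-\theta)M\ge C$. In particular the orbit of $z$ converges to $\Lambda$.

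Thus a definite fraction of every large piece converges to $\Lambda$. Likewise, for each open ball that meets $\Lambda$, a definite fraction of every large piece later enters that ball. Now consider the points of our segment that fail to converge to $\Lambda$, or those that avoid the ball from a given time on. If either set had positive length, it would have a density point that lies in large pieces infinitely often. By bounded distortion its images would nearly fill those pieces, a contradiction. A countable family of balls and Fubini's theorem now show that almost every $\omega$-limit set equals $\Lambda$. This establishes the criterion.

\bigskip
To construct $K$ in a way that does not depend on $n$, we eliminate $y$. Write $u=\max(x,0)$ and $v=\max(-x,0)$. Write the characteristic polynomials as $(t-\lambda)t^{n-1}Q_L(1/t)$ and $(t+\nu)t^{n-1}Q_R(1/t)$. Then
\[
Q(t)=Q_L(t)/Q_R(t)=\textstyle\sum_{j\ge0}q_jt^j,\qquad q_0=1,\qquad |q_j|\le(2\rho)^j.
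\]
Let $(Qv)_k=\sum q_jv_{k-j}$. Bounded full orbits of $G$ correspond to bounded solutions of $x_{k+1}+\sum_l(c_l^Ru_{k+1-l}-c_l^Lv_{k+1-l})=1$. We divide this convolution equation by $Q_R$ and rescale $x$ by $Q_R(1)>0$. The result is
\begin{equation}\label{rec0}
u_{k+1}+\nu u_k+\lambda(Qv)_k-(Qv)_{k+1}=1,
\end{equation}
which is a skew tent map with memory:
\begin{equation}\label{rec}
x_{k+1}=1-\nu u_k-\sum_{j\ge0}d_jv_{k-j},\qquad d_j=\lambda q_j-q_{j+1}.
\end{equation}
If $x_{k+1}\ge0$, two steps give
\begin{equation}\label{two}
x_{k+2}=1-\nu+\nu^2u_k-\sum_{j\ge0}e_jv_{k-j},\qquad e_j=d_{j+1}-\nu d_j.
\end{equation}
Put $B=-e_0$ and $h=1-(\lambda-1)(\nu-1)$. With sums over $j\ge1$, put $\varepsilon=\sum|q_j|$, $E=\sum|e_j|$ and $E_+=\sum\max(e_j,0)$. Assume that
\begin{equation}\label{trap}
\nu>1,\qquad B>0,\qquad E+[2+(1+\lambda)(\nu-1)]\varepsilon<\min(1,h).
\end{equation}
Let $K_0$ be the set of solutions with
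\[
v_k\le V_*=\frac{\nu-1}{1-E_+}\quad\text{for all }k.
\]
It is compact and contains the constant solution $X=1/(1+\nu)$.

If $v\le V$ up to time $k$, then (\ref{two}) when $v_k=0$, and (\ref{rec}) otherwise, give
\[
v_{k+1}\le\max\{\nu-1+E_+V,\ DV-1\},\qquad D=\lambda+(1+\lambda)\varepsilon.
\]
By (\ref{trap}), $DV-1<V$ for all $V\ge0$ up to and slightly beyond $V_1=(\nu-1)/(1-E-2\varepsilon)\ge V_*$. So a backward solution with $\sup v$ in this range has $\sup v\le V_*$, and it keeps this bound when continued forward. This proves (K1) for $K_0$.

Now take any bounded solution, and let $V=\sup v$. The quantity $w=u-Qv$ obeys
\[
w_{k+1}=1+\lambda w_k-(\lambda+\nu)u_k.
\]
If $\lambda>1$, boundedness forces $w\ge-1/(\lambda-1)$. So for every $\lambda$ we have $w_{k+1}\ge\min(w_k,0)$ when $x_k\le0$. By (\ref{two}), a run of terms $x\le0$ begins with $v\le\nu-1+EV$. Throughout the run, therefore, $v\le\nu-1+(E+2\varepsilon)V$. If every run has a beginning, we conclude that $V\le V_1$, and the solution is in $K_0$.

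Otherwise $u=0$ in the distant past. Then $\lambda\ne1$, and $Qv\to1/(\lambda-1)$ in backward time. Since $\varepsilon<1$ we can invert $Q$. It follows that $\lambda>1$ and that the solution tends backward to a negative constant solution $Y$. This has $v\le Dv-1$, so $Y\notin K_0$. Thus (K2) holds for $K_0$, with $Y$ the only possible cycle.

\bigskip
We can now prove (B), starting with necessity. If $\nu\le1$, there are nearby slopes for which $T$ has a stable fixed point. If $\nu\ge r_m$ for all $m$, there are nearby slopes with $1/\lambda+1/\nu<1$, for which almost every orbit escapes. Suppose then that $r_{m-1}\le\nu<r_m$, and put $t=T^{m+1}(0)=\lambda^{m-1}(r_{m-1}-\nu)$. In the notation (\ref{slopes}),
\begin{equation}\label{return}
T^{m+1}(x)=t+\max(\lambda_1x,-\nu_1x)
\end{equation}
wherever the right side is at most one, as one sees by tracing the branches backward. If $\lambda^m\nu\le1$, there are nearby slopes with $t<0$ and $\nu_1<1$, and then $t/(1+\nu_1)$ lies on a stable cycle. Finally, the arcs (\ref{arc}) are excluded by our example.

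Conversely, assume (\ref{chaos}). Since $T^m(1-\nu)>0$, the itineraries in the invariant interval $[1-\nu,1]$ consist of blocks $RL^j$ with $0\le j\le m$. Each block expands by at least $\min(\nu,\lambda^m\nu)>1$.

Assume also that (\ref{arc}) fails. We claim that if $0$ has period $p$ under $T$, then
\begin{equation}\label{per}
|(T^{p-1})'(1)|>1/\lambda+1/\nu.
\end{equation}
If $\nu=r_{m-1}$, this is just the failure of (\ref{arc}). If $\nu>r_{m-1}$, the itinerary from $1$ to $0$ begins with $RL^m$ and ends with another block $RL^j$, $j<m$. The left side then exceeds $\lambda^{m-1}\nu$, which suffices unless $1/\lambda_1+1/\nu_1>1$.

In that case $\nu_1-1<\lambda/\nu$ and $|t|<1/\lambda$. So (\ref{return}) is valid on $[t,|t|(\nu_1-1)]$, and it leaves this interval invariant. After rescaling it is a skew tent map with $\lambda_1,\nu_1>1$, which satisfies (\ref{chaos}) for some $m$ and is off the arcs. Its turning point has a smaller period. Inequality (\ref{per}) says that the reciprocals of the two one-sided expansions along the cycle have sum less than one, and this sum is the same for both maps. The claim follows by induction on $p$.

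Let $Z_k(x)$ be the sum of the reciprocal expansions over all itineraries of $x$ of length $k$. If $0$ is not periodic there are at most two terms, and if it is periodic we have (\ref{per}). In either case $Z_k\to0$ uniformly on $[1-\nu,1]$. Fix $k_0$ with $Z_{k_0}<1/3$.

Now let $G$ have nearby slopes and a small bound $\rho>0$. We have $|c_l^s|\le C\rho^{l-1}$. In the norm $\|\eta\|=\max\rho^{-i/2}|\eta_i|$, the matrices are therefore within $C\sqrt\rho$ of $(\xi,\eta)\mapsto(\lambda\xi,0)$ and $(-\nu\xi,0)$, and (\ref{cone}) holds. So does (\ref{trap}), and we take $K=K_0$.

By (\ref{rec}), the $x$ coordinate of an orbit of $F$ in $N$ stays near $[1-\nu,1]$ and follows $T$ with a small error at each step. Cone vectors are stretched by nearly $\lambda$ or $\nu$. These errors can be made as small as we wish by choosing $\rho_0$, independently of $n$, and then $N$ and $F$. The expansion of the blocks gives (K3). Since that expansion uses only (\ref{chaos}), it also gives the positive exponents in (C).

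By compactness there is $\ell>0$ such that, for small errors, all words of length $k_0$ on a curve shorter than $\ell$ are itineraries of a single point under $T$. For such a curve, $\sum1/J<1/2$ at time $k_0$. If we call curves of length at least $\ell$ large, (G1) follows by iteration.

A large curve is cut within a bounded time, and the longer part has length bounded below. The image of that part has its right end near $x=1$. It therefore extends over a fixed neighborhood of $I=[1-2\ell',1-\ell']$, where $\ell'>0$ depends only on $T$ and $\ell$. This is (G2), with $\cL$ the curves in $N$ over $I$. The same reasoning applies to $T$ itself. It gives a closed subinterval of $I$ whose iterates avoid $0$ until they cover a neighborhood of $I$. This covering survives small errors, and its itinerary is the word required in (G3). Statement (B) is proved.

\bigskip
For (A) we cannot let $\rho$ tend to zero, and the attractor may have arbitrarily many bands. We show that either the criterion applies directly, or two steps of (\ref{rec0}) form a recurrence of the same kind. This period-doubling renormalization is due to \cite{ITN} on the line and to \cite{Ren} in the plane.

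We first check the cone condition, with a weighted cone of the kind used in \cite{GhS}. We may take $\rho>0$. Put
\[
\sigma=\min(\lambda,\nu),\qquad \beta_l=\frac{\sigma\rho^{l-1}}{(l-1)!}+\frac{\rho^l}{l!},\qquad M_i=\sum_{l>i}\beta_l,\qquad \|\eta\|=\max_i\frac{|\eta_i|}{M_i}.
\]
Let $\chi=\lambda|\xi|/\sigma$ in $L$ and $\chi=\nu|\xi|/\sigma$ in $R$. Then $|c_l^s\xi|\le\beta_l\chi$ and $M_{i+1}\le\rho M_i$, so
\[
|\xi'|\ge(\sigma-\rho)\chi-M_1\|\eta\|,\qquad \|\eta'\|\le\max\{\chi,(1-\rho)\chi+\rho\|\eta\|\}.
\]
By (\ref{region}), $e^\rho<1/(1-\rho)\le2\sigma/(1+\sigma)$. Hence
\[
\sigma-\rho-M_1=\sigma-(1+\sigma)(e^\rho-1)>1,
\]
which gives the first line of (\ref{cone}) with $\gamma>1$. If $|\xi'|\le\|\eta'\|$, the same estimates give first $\chi\le\|\eta\|$ and then $\chi\le(1+M_1)\|\eta\|/(\sigma-\rho)$. This yields the second line. After slightly relaxing $\gamma$ and $\theta$, both lines hold for nearby matrices.

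Condition (\ref{region}) also gives $4\rho+10\rho\le1$, so $2\rho\le1/7$. Our recurrence therefore satisfies
\begin{equation}\label{class}
\lambda,\nu>1,\qquad h>0,\qquad |q_j|\le\frac{h}{5\lambda\nu}\,7^{1-j}\quad(j\ge1).
\end{equation}
Its unstable solutions have $\xi_{k+1}/\xi_k\ge\gamma>1$ at each $L$ and $\xi_{k+1}/\xi_k\le-\gamma$ at each $R$. The estimates that follow use only these two facts.

Unstable solutions obey the linearizations of (\ref{rec}) and (\ref{two}), in which $(u,v)$ becomes $(\xi,0)$ at an $R$ and $(0,-\xi)$ at an $L$. The itinerary $\dots RRL$ shows that $d_0>1$. For $j\ge1$, (\ref{class}) gives
\[
|d_j|\le\frac{8h}{35\nu}\,7^{1-j},\qquad |e_j|\le\frac{64h}{245}\,7^{1-j}.
\]
As $h<1$, we obtain
\begin{equation}\label{bounds}
\sum_{j\ge2}|d_j|\le\delta:=\frac4{105\nu},\qquad E\le\frac{32h}{105}<0.305,\qquad B=\nu d_0-d_1>\nu-\frac8{35\nu}.
\end{equation}
Also $\sum_{j\ge2}|e_j|<0.044$ and $\sum_{j\ge3}|e_j|<0.007$. If $d_1>0$, then $E_+\le(1+\nu)\delta<0.08$. The term in $\varepsilon$ in (\ref{trap}) is at most $2\lambda\nu\varepsilon\le7h/15$, so (\ref{trap}) holds.

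For a solution in $K_0$ with $x_0=0$, equations (\ref{rec}) and (\ref{two}) give
\[
x_1\ge1-\frac{4V_*}{15\nu}>0,\qquad -x_2\ge\nu-1-(E-E_+)V_*=(1-E)V_*.
\]
If $x_3\ge0$, they also give $x_4\ge Bv_2-(\nu-1)-0.007V_*$. We distinguish three cases. In the first two we show that
\begin{equation}\label{signs}
x_1>0,\qquad x_2<0,\qquad x_4>0\ \text{ whenever }\ x_3\ge0,
\end{equation}
and that the expansion after a cut outweighs the cut.

{\em Case 1: some solution in $K_0$ has two consecutive terms $x\le0$.} Apply (\ref{rec}) to the first two terms of such a run. This gives $(d_0+\delta)V_*\ge1$, or
\begin{equation}\label{d0}
d_0\ge\frac{1-E_+}{\nu-1}-\delta.
\end{equation}
We get $B>1.45$, from (\ref{bounds}) if $\nu\ge1.6$ and from (\ref{d0}) if $\nu\le1.6$. Since $1.45\times0.695>1.007$, (\ref{signs}) holds.

We claim that the reciprocal expansions along $LRL$ and $RRL$ have sum uniformly less than one. Put $\tau=\delta+\max(d_1,0)$. Any $R$ expands by at least $\hat\nu=\max(1,\nu-\tau)$. An $L$ that follows an $R$ expands by at least $d_0-\delta$, and any $L$ by at least $\gamma$. It therefore suffices that
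\[
(\hat\nu+1)/\hat\nu^2\le\max(1,d_0-\delta).
\]
This is clear if $\hat\nu\ge\varphi=(1+\sqrt5)/2$. It is also clear if $\nu\le4/3$, since (\ref{d0}) then gives $d_0-\delta>2$. Otherwise $\delta<1/35$, $\tau<1/5$ and $\hat\nu=\nu-\tau$, and by (\ref{d0}) it suffices that
\[
(\hat\nu-1+\tau)\left[(\hat\nu+1)/\hat\nu^2+2\delta\right]\le1-E_+.
\]
For fixed $\tau$ and $\delta$ the left side increases on $1\le\hat\nu\le\varphi$, so it is below $(0.619+\tau)\cdot37/35$. If $d_1\le0$, this is below $0.685$, while $1-E_+>0.695$. If $d_1>0$, it is below $0.87$, while $1-E_+>0.92$. The claim follows.

In the other two cases the terms $x\le0$ are isolated in every solution of $K_0$. By (\ref{two}), the words $RR$ and $LR$, when preceded by $R$, expand by at least
\[
a=\max(1,\nu^2-0.044)\qquad\text{and}\qquad b=B-0.044>0
\]
respectively.

{\em Case 2: $b-1/b>1/a$.} The reciprocal expansions along $LRLR$ and $RRLR$, preceded by $R$, have sum at most $(1/b+1/a)/b<1$. Moreover $b>1.1$, since otherwise $a>5$ and (\ref{bounds}) would give $B>2$. If $x_0=0$ then $v_{-1}=0$, so $v_2\ge\nu-1-0.044V_*$. With $V_*<(\nu-1)/0.695$ this proves (\ref{signs}). In this case $x_3>0$ always holds.

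{\em Case 3: $b-1/b\le1/a$.} Since $\nu^2\le1.044a$,
\begin{equation}\label{nub}
\nu^{-2}\ge0.957\,(b-1/b).
\end{equation}
We have $\nu<1.47$, for otherwise (\ref{bounds}) gives $b>1.27$ and $b-1/b>0.48>1/a$. If $d_1\le0$ we have $\nu<1.36$, for otherwise $b>1.316$ and $b-1/b>0.556>1/a$. It follows that
\begin{equation}\label{num}
\frac1{\nu^2}+\frac1{b+0.083}>1.2,\qquad (b+0.13)\Big(1-\frac1{\nu^2}\Big)<1-E_+.
\end{equation}
To check this, use $\nu<1.47$ for $b\le1.27$ and (\ref{nub}) for $b\ge1.27$. The resulting bounds are monotone on each side and are worst at $b=1.27$. They give the first inequality, and they bound the product in the second by $0.76$, which is enough if $d_1>0$. If $d_1\le0$, use $\nu<1.36$ and divide at $b=1.32$ instead. The product is then below $0.67$.

We next show that, in each solution of $K_0$, all times with $x\le0$ have the same parity. Put
\[
g_j=\sum_{i\ge j}d_i(-\nu)^{j-i-1},\qquad S_k=\sum_{j\ge1}g_jv_{k-j},\qquad P_k=x_k-X-S_k.
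\]
Then $|g_j|\le4\cdot7^{1-j}/(15\nu^2)$. Hence $|S_k|<X$, and $P_k>0$ implies $x_k>0$. From (\ref{rec}) and $g_{j+1}+\nu g_j=-d_j$ we find
\[
\begin{aligned}
P_{k+1}&=-\nu P_k&&\text{if }x_k\ge0,\\
\nu P_{k+1}&=\nu^2(X+S_k)-(B-g_2)v_k&&\text{if }x_k\le0.
\end{aligned}
\]
In the second line $v_{k-1}=0$. Its right side is therefore at least $\nu^2X-(b+0.13)V_*$, which is positive by (\ref{num}). So after a term $x\le0$ the sign of $P$ alternates forever, starting with $+$. This proves the assertion about parity.

We may thus shift time so that $v=0$ at odd times. By (\ref{two}), the sequence $x'_i=-x_{2i}/(\nu-1)$ obeys
\begin{equation}\label{new}
u'_{i+1}-\sum_{j\ge0}e_{2j}u'_{i-j}+\nu^2v'_i-v'_{i+1}=1.
\end{equation}
The unstable solution for the periodic word $LR$ has $\xi_{2i}=(-\nu')^i$ for some $\nu'\ge\gamma^2$. So $-\nu'$ is a zero of $t-\sum e_{2j}t^{-j}$, and
\[
t-\sum_{j\ge0}e_{2j}t^{-j}=(t+\nu')\Big(1+\sum_{i\ge1}\tilde q_it^{-i}\Big),\qquad \tilde q_i=\sum_{j\ge i}e_{2j}(-\nu')^{i-j-1}.
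\]
Now $\sum_{j\ge i}|e_{2j}|\le(4/105)\,49^{1-i}$ for $i\ge1$. This bounds $|\tilde q_i|$, and it gives $\nu'\le B+4/105<b+0.083$.

Divide (\ref{new}) by the second factor and rescale $x'$. We obtain (\ref{rec0}) again, with slopes $\lambda'=\nu^2$ and $\nu'$. By (\ref{num}) the new coefficients satisfy
\[
|q'_j|\le\frac4{105}\Big(\frac1{49}+\frac4{105}\Big)^{j-1}\le\frac15\Big(\frac1{\lambda'}+\frac1{\nu'}-1\Big)7^{1-j}.
\]
This is (\ref{class}). The new symbols $L$ and $R$ stand for $RR$ and $LR$, so the property of the unstable solutions is inherited, with $\gamma^2$ in place of $\gamma$.

We repeat this construction as long as Case 3 occurs. After $l$ repetitions $\nu\ge\gamma^{2^l}$, whereas Case 3 requires $\nu<1.47$. So we reach Case 1 or Case 2 at some level $l$. Put $p=2^l$, and let $K$ consist of the orbits of $G$ whose sequence at every level lies in the set $K_0$ of that level.

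Any other bounded full orbit fails at some first level, and its sequence there tends backward to $Y$. Recovering the omitted terms by (\ref{rec}), we see that the orbit tends backward to one of at most $l+1$ cycles. These lie outside $K$. They miss $\Sigma$, because the omitted terms are positive at each level. This gives (K2). A backward orbit near $K$ extends to a bounded full orbit, by (K1) for the original $K_0$, and it cannot tend to these cycles. This gives (K1). Property (K3) holds because $\gamma>1$. Finally, $K$ is not empty. Otherwise the counting of words after (\ref{expand}) would show that almost no orbit of $G$ is bounded, although the original $K_0$ has a trapping neighborhood.

The points of $K$ fall into $p$ compact bands, according to the time modulo $p$, and only the band of the last level meets $\Sigma$. The bands are disjoint. Indeed, a common point would have $v=0$ at both parities of some level. It would then converge to the solution $X$ of that level, which is the solution $Y$ of the next and is not in $K$. So for small $N$ it is enough to follow $H=F^p$ near one band, with the coordinate $x$ and the symbols of the last level. The signs (\ref{signs}) pass to $H$ by compactness. The expansion estimates pass to $H$ after a bounded initial time, since the slope of a cone vector is nearly determined by its recent itinerary.

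Call a curve in $N$ large if it contains a subcurve joining $\Sigma$ to $H(e)$ or to $H^2(e)$, for some $e\in\Sigma\cap N$. Let $\cL$ consist of the curves in $N$ that join $\Sigma$ to such a point $H^2(e)$. By (\ref{signs}) these lengths are bounded below, and the members of $\cL$ extend over a common interval in $x\le0$. The image of a curve from $\Sigma$ to $H(e)$ runs from $x>0$ to $H^2(e)$, and so it contains a member of $\cL$. This is (G2).

Now take a member of $\cL$ that joins $e'\in\Sigma$ to $H^2(e)$. Its image joins $H(e')$ to $H^3(e)$. If this image meets $\Sigma$, the preceding remark applies to it. If not, it lies in $x>0$, and by (\ref{signs}) its own image runs from $H^2(e')$ into $x>0$. Either way (G3) holds with $W=LR$.

Lastly, suppose a piece is cut at $e$. Each of the two parts has $H(e)$ as its right end after one step, and $H^2(e)$ as its left end after two. If it is cut at either of these times, it is large. Otherwise the parts follow $LRL$ and $RRL$. In Case 2 their left end $H^3(e)$ then lies in $x>0$, so they follow $LRLR$ and $RRLR$, and the symbol before the cut was $R$. In both cases the reciprocal expansions have sum uniformly less than one. Every further step before the next cut expands by at least $\gamma$. Hence the sum in (G1) decays exponentially, and (A) is proved.

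\bigskip
The constant $1/2$ in (\ref{region}) cannot be raised. In the plane take $\lambda=\nu=1+t$, with second eigenvalues $-ct$ in $L$ and $ct$ in $R$. For small $t>0$, (\ref{two}) gives an $LR$ cycle. Its Jacobian has trace $-1-(2-4c)t+O(t^2)$ and determinant $O(t^2)$, so the cycle is stable if $c>1/2$. We do not claim that the constant $1/10$ is optimal, and (A) does not cover the weakly dissipative part of the planar region of \cite{BYG}.

For applications, the conclusion is that the eigenvalues at a border collision can certify a single chaotic mode of operation, however many state variables the system has. A one-dimensional model with chaotic slopes is a reliable guide to a sufficiently dissipative system, except on the arcs (\ref{arc}).

\begin{thebibliography}{99}
\bibitem{BYG} S. Banerjee, J. A. Yorke and C. Grebogi, ``Robust chaos,'' Phys. Rev. Lett. {\bf 80}, 3049 (1998).
\bibitem{GS21} P. A. Glendinning and D. J. W. Simpson, ``A constructive approach to robust chaos using invariant manifolds and expanding cones,'' Discrete Contin. Dyn. Syst. {\bf 41}, 3367 (2021).
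\bibitem{Dev} I. Ghosh and D. J. W. Simpson, ``Robust Devaney chaos in the two-dimensional border-collision normal form,'' arXiv:2111.12893.
\bibitem{Mis} M. Misiurewicz, ``Strange attractors for the Lozi mappings,'' Ann. N.Y. Acad. Sci. {\bf 357}, 348 (1980).
\bibitem{Kuch} P. Kucharski, ``Maximal attractors for perturbations of unimodal maps near a homoclinic tangency,'' arXiv:2608.18761.
\bibitem{GhS} I. Ghosh and D. J. W. Simpson, ``Robust chaos in ${\mathbb R}^n$,'' arXiv:2410.22563.
\bibitem{Many} D. J. W. Simpson, ``Border-collision bifurcations from stable fixed points to any number of coexisting chaotic attractors,'' arXiv:2207.10251.
\bibitem{NY92} H. E. Nusse and J. A. Yorke, ``Border-collision bifurcations including `period two to period three' for piecewise smooth systems,'' Physica D {\bf 57}, 39 (1992).
\bibitem{Rev} D. J. W. Simpson, ``Border-collision bifurcations in ${\mathbb R}^N$,'' SIAM Rev. {\bf 58}, 177 (2016).
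\bibitem{ITN} S. Ito, S. Tanaka and H. Nakada, ``On unimodal linear transformations and chaos II,'' Tokyo J. Math. {\bf 2}, 241 (1979).
\bibitem{NY95} H. E. Nusse and J. A. Yorke, ``Border-collision bifurcations for piecewise smooth one-dimensional maps,'' Int. J. Bifurcation Chaos {\bf 5}, 189 (1995).
\bibitem{Cont} P. A. Glendinning and D. J. W. Simpson, ``Robust chaos and the continuity of attractors,'' arXiv:1906.11974.
\bibitem{LY} T.-Y. Li and J. A. Yorke, ``Ergodic transformations from an interval into itself,'' Trans. Amer. Math. Soc. {\bf 235}, 183 (1978).
\bibitem{Chernov} N. Chernov, ``Statistical properties of piecewise smooth hyperbolic systems in high dimensions,'' Discrete Contin. Dyn. Syst. {\bf 5}, 425 (1999).
\bibitem{Ren} I. Ghosh and D. J. W. Simpson, ``Renormalisation of the two-dimensional border-collision normal form,'' Int. J. Bifurcation Chaos {\bf 32}, 2250181 (2022).
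\end{thebibliography}

\end{document}
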